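# Pure-Strategy Equilibrium in Multiproduct Price Competition with Mixed Logit Demand

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper takes up the long-standing question of when multiproduct firms facing mixed logit demand have a pure-strategy price equilibrium, and shows that they do when consumer choices are noisy enough. For arbitrary taste distributions, an equilibrium exists if, at a reference markup, no firm captures more than $s^*\approx75.19\%$ of any consumer type. This threshold is exact. For log-concave tastes, including normal random coefficients with any covariance matrix, conditions on aggregate demand alone give existence and uniqueness. Further results cover concentrated markets and random price coefficients.

## 1. Introduction

Since Berry, Levinsohn, and Pakes (1995), the standard empirical model of a differentiated-products market has had two components. Consumers choose according to a logit model with random coefficients ("mixed logit"), and firms, each selling several products, set prices in a pure-strategy Nash equilibrium. The model is routinely used to recover marginal costs, simulate mergers (Nevo, 2000), and value new products (Petrin, 2002).

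The existence of that equilibrium is usually assumed. Researchers solve the firms' first-order conditions, but a solution need not be an equilibrium. A multiproduct firm's profit is not concave even under plain logit demand (Hanson and Martin, 1996), and with heterogeneous consumers it can have several peaks.

The known existence theorems remove one of these difficulties by assumption. Caplin and Nalebuff (1991) allow log-concave heterogeneity but require single-product firms. Konovalov and Sándor (2010), Morrow and Skerlos (2010), Gallego and Wang (2014), and Nocke and Schutz (2018) allow multiproduct firms but use the special structure of logit, nested logit, or related aggregative demand systems. The closest result is that of Aksoy-Pierson, Allon, and Federgruen (2013). They prove existence for single-product firms under mixed logit demand, provided that each firm captures less than 50% of every consumer segment at a price that bounds its rational choices. (They also cite a 2010 working paper of theirs on the multiproduct case, which I have not seen.) This leaves two questions. How far can the 50% be raised? And what can be said for normal random coefficients, under which some consumers typically buy from a given firm with probability arbitrarily close to one?

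This paper addresses both, using an idea of Ostrovsky and Skrzypacz (2026). They show that the generalized first-price auction has a pure-strategy equilibrium when bids are multiplied by sufficiently random quality scores. The first-order conditions supply a candidate, and the randomness supplies enough curvature to make the candidate a global best response. Price competition has the same structure: a consumer awards her purchase to the product with the highest score, which is a "bid" $e^{-\text{price}}$ times a random quality. The new difficulties are that each firm submits many bids and that the qualities are correlated.

Section 2 sets up the model and reduces a firm's second-order condition to a statement about covariances among its own customers. Section 3 answers the first question exactly. For any taste distribution and ownership structure, the 50% can be raised to $s^*\approx75.19\%$, and for every larger number there is a duopoly with no equilibrium (Theorem 1). Multiproduct firms therefore need no more noise than single-product firms do.

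Section 4 turns to the second question. Under log-concavity, conditions on individual types can be replaced by conditions on aggregate sales. An equilibrium exists if tripling a firm's markups from the lowest rational level at least halves the sales of each of its products. A stronger condition of the same kind gives uniqueness (Theorem 2).

Section 5 drops all restrictions on market shares and instead bounds the covariances of normal tastes (Theorem 3). Section 6 allows a random price coefficient (Theorem 4). To my knowledge, Theorems 2–4 are the first existence results for multiproduct firms with general normal random coefficients. Their conditions are sufficient, and I do not claim that their constants are sharp. Section 7 concludes.

## 2. Basic Model

There are products $1,\dots,n$ and an outside good $0$. A consumer of type $\theta\in\mathbb R^d$ obtains utility
$$\delta_j+x_j\cdot\theta-p_j+\tau\varepsilon_j$$
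from good $j$, where $\delta_0=p_0=0$, $x_0=0$, and the $\varepsilon_j$ are independent standard Gumbel shocks. For now, the distribution of $\theta$ is arbitrary. Product $j$ has marginal cost $c_j$ and markup $m_j=p_j-c_j$. Money is measured in units of the noise scale, so that $\tau=1$.

With $W_j=e^{\delta_j-c_j+x_j\cdot\theta}$, the choice probabilities and demands are
$$S_j=\frac{W_je^{-m_j}}{1+\sum_{k=1}^nW_ke^{-m_k}},\qquad D_j=\mathbb E[S_j].$$
The products are partitioned among firms. Firms choose markups simultaneously, and firm $f$ earns $\pi_f=\sum_{j\in f}m_jD_j$. Raising all of a firm's negative markups to zero increases its profit, so I restrict attention to $m\ge0$. "Equilibrium" always means pure-strategy Nash equilibrium.

For a given type, the probability of buying from $f$ and the expected profit of $f$ are
$$\sigma_f=\sum_{j\in f}S_j,\qquad P_f=\sum_{j\in f}m_jS_j.$$
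The subscript is dropped when the firm is clear. Let $\mathbb E_j[X]=\mathbb E[S_jX]/D_j$ be the average of $X$ over the buyers of product $j$, and define $\mathrm{Var}_j$ and $\mathrm{Cov}_j$ accordingly.

For $z\in\mathbb R^n$, write $\bar z=\sum_kS_kz_k$, and let a dot denote the derivative as markups move in direction $z$. Then
$$\dot S_j=S_j(\bar z-z_j),\qquad (\mathbb E_jX)^{\cdot}=\mathbb E_j\dot X+\mathrm{Cov}_j(X,\bar z).\tag{1}$$
Hence, for $j\in f$,
$$\frac{\partial\pi_f}{\partial m_j}=-D_jG_j,\qquad G_j:=m_j-1-\mathbb E_jP_f.$$
Call $f$ *stationary* if $G_j=0$ for all $j\in f$. This form of the first-order conditions is due to Morrow and Skerlos (2011). Note that $G_j<0$ when $m_j=0$, so every best response is stationary. At a stationary point,
$$y_j:=m_j-1=\mathbb E_jP_f>0.$$

By (1), $\dot P_f=P_f\bar z-\sum_{k\in f}S_k(m_k-1)z_k$. Thus, if $f$ is stationary and $j\in f$,
$$\frac{\partial G_j}{\partial m_k}=\mathbf 1_{j=k}-K_{jk},\qquad K_{jk}:=\mathbb E_j\big[S_k(2P_f-y_j-y_k\mathbf 1_{k\in f})\big].\tag{2}$$
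Since $D_j\mathbb E_jS_k$ is symmetric in $j$ and $k$, the sum $\sum_{j,k\in f}D_j\mathbb E_j[S_k](y_j-y_k)z_jz_k$ vanishes. Therefore
$$\sum_{j\in f}D_jz_j\dot G_j=\sum_{j\in f}D_j\Big[z_j^2-2z_j\mathrm{Cov}_j(P_f,\bar z)-y_jz_j\sum_{k\notin f}z_k\mathbb E_jS_k\Big].\tag{3}$$
In particular, if only the firm's own markups move, then at a stationary point
$$\ddot\pi_f=-\sum_{j\in f}D_jz_j^2+2\sum_{j\in f}D_jz_j\,\mathrm{Cov}_j(P_f,\bar z).\tag{4}$$

The following standard lemma turns local information into global information. Morrow and Skerlos (2010) use the same index argument for plain logit demand. Say that a map $F$ *points outward* on $[0,B]^k$ if $F_j<0$ whenever $m_j=0$ and $F_j>0$ whenever $m_j=B$.

**Lemma 1.** *(a) A smooth map that points outward on a box has a zero there. If its Jacobian determinant is positive at every zero, the zero is unique.*

*(b) Fix the rivals' prices. Suppose that $-\nabla\pi_f$ points outward on $[0,B]^f$ for all large $B$, and that the Hessian of $\pi_f$ is negative definite at every stationary point. Then $f$ has exactly one stationary point, which is its unique best response.*

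**Proof.** (a) The straight-line homotopy to $m\mapsto m-\frac B2\mathbf 1$ has no zero on the boundary, so the map has Brouwer degree one. When all zeros are nondegenerate, the degree is the sum of the signs of their Jacobian determinants.

(b) By (a), every large box contains exactly one stationary point. A maximizer over the box cannot lie on its boundary, so it is that point. Now let $B\to\infty$. ∎

## 3. Existence of a Pure-Strategy Equilibrium

For $s\in(0,1)$, say that a market satisfies **condition $C(s)$** if $\sigma_f\le s$ for every firm and every consumer type when all markups equal $1/(1-s)$. Under plain logit demand, this is the optimal markup of a firm with share $s$.

Define $R^*$ and $s^*$ by
$$R^*e^{R^*}=14e^{3/2},\qquad s^*=\frac{R^*}{1+R^*}.$$
Numerically, $R^*\approx3.0304$ and $s^*\approx0.7519$.

**Theorem 1.** *(a) If $s\le s^*$, every market satisfying $C(s)$ has an equilibrium.*

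*(b) If $s>s^*$, some market satisfying $C(s)$ has no equilibrium. It can be chosen to have two single-product firms and three consumer types, with the share bound holding at every price of the rival.*

The source of the constant is easiest to see with a single product. By (4), the second-order condition is $2m_j\mathrm{Var}_j(S_j)<1$. It is hardest to satisfy when the buyers are a mixture of loyal consumers and consumers who almost never buy. The worst case occurs at markup $5/2$, where the condition can fail as soon as loyal consumers buy at odds of $14$ to $1$. The main work in the proof is to show that a line of products with different markups is never worse than this.

**Proof of part (a).** Let $R=s/(1-s)\le R^*<3.04$, so that $1/(1-s)=1+R$. Suppose first that the inequalities in $C(s)$ are strict. Fix a firm $f$ and rival markups in $[0,1+R]$, and let $Z=1+\sum_{k\notin f}W_ke^{-m_k}$. For every type,
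$$\sum_{j\in f}W_j<Re^{1+R}Z\le14e^{5/2}Z.\tag{5}$$
Since $(m-R)e^{-m}\le e^{-1-R}$ for all $m$, we have $\sum_{j\in f}(m_j-R)W_je^{-m_j}<RZ$. Equivalently, $P<R$, whatever the firm's markups are. Thus $G_j>0$ when $m_j\ge1+R$, and every stationary point has $0<y_j<R$.

Consider a stationary point and a direction $z\ne0$ supported on $f$. In the rest of the proof, sums run over $j\in f$. Substituting $D_j=\mathbb E[S_jP]/y_j$ into the first sum in (4) gives
$$\ddot\pi_f=\mathbb E\Big[2\bar z\sum S_jz_j(P-y_j)-P\sum\frac{S_jz_j^2}{y_j}\Big].\tag{6}$$
I will show that the bracket is negative for every type.

Fix a type. For $t>0$, the inequality $2ab\le(ta+b)^2/(2t)$ and the Cauchy–Schwarz inequality give
$$2\bar z\sum S_jz_j(P-y_j)\le\frac1{2t}\Big(\sum\frac{S_jz_j^2}{y_j}\Big)\sum S_jy_j(P+t-y_j)^2.$$
It therefore suffices to find a real $t$ with
$$\sum S_jy_j(P+t-y_j)^2<2tP,$$
since any such $t$ is positive. Put $\mu_i=\sum S_jy_j^i$ and $w=P+t$. The required inequality becomes
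$$\mu_1w^2-2(\mu_2+P)w+\mu_3+2P^2<0.$$
It has a solution if
$$\Delta:=(\mu_2+P)^2-\mu_1(\mu_3+2P^2)>0.$$

Let $u$, $v$, and $\gamma$ be the mean, variance, and third central moment of the $y_j$ under the weights $S_j/\sigma$. Then
$$P=\sigma(1+u),\quad\mu_1=\sigma u,\quad\mu_2=\sigma(u^2+v),\quad\mu_3=\sigma(u^3+3uv+\gamma).$$
Define
$$\Psi=(2u^2+u+1)(1-\sigma)-(u-1)\sigma.$$
Expanding $\Delta$ and using $\gamma\le(R-u)v$, we obtain
$$\begin{aligned}\Delta/\sigma^2&=(1+u)\Psi+v^2+2(1+u)v-u^2v-u\gamma\\&\ge(1+u)\Psi+v^2-\big((R-2)u-2\big)v.\end{aligned}\tag{7}$$

Next, we bound $\Psi$. By Jensen's inequality and (5),
$$\sigma e^{1+u}\le\sum S_je^{m_j}=(1-\sigma)\frac{\sum W_j}{Z}<14e^{5/2}(1-\sigma),$$
so $\sigma/(1-\sigma)<14e^{3/2-u}$. If $u\le1$, then $\Psi>0$ by inspection. If $u>1$, then
$$\Psi>(1-\sigma)\big[2u^2+u+1-14(u-1)e^{3/2-u}\big].\tag{8}$$
With $\xi=u-3/2$, the bracket equals $2\xi^2+7\big[1+\xi-(1+2\xi)e^{-\xi}\big]$. This is nonnegative because $(1+\xi)e^\xi\ge(1+\xi)^2\ge1+2\xi$. Hence $\Psi>0$ in all cases.

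If $u\le1.9$, then $(R-2)u<2$, and (7) gives $\Delta>0$.

If $u>1.9$, then $(R-2)u-2<1.17$ because $u<R<3.04$. The terms involving $v$ in the last line of (7) therefore sum to at least $-1.17^2/4>-0.35$. Also,
$$2u^2+u+1>10.1,\qquad14(u-1)e^{3/2-u}\le14e^{-1/2}<8.5,\qquad1-\sigma>\frac1{1+14e^{-0.4}}>\frac1{10.4}.$$
By (8), $(1+u)\Psi>2.9\cdot1.6/10.4>0.44$, and again $\Delta>0$.

The Hessian is thus negative definite at every stationary point. By Lemma 1, the firm has a unique best response, and it lies in $[0,1+R]^f$. By the maximum theorem, it is continuous in the rivals' markups. Brouwer's theorem now gives an equilibrium in $[0,1+R]^n$.

Finally, if $C(s)$ holds only weakly, lower every $\delta_j$, $j\ge1$, by $\epsilon>0$. The inequalities become strict, and any limit point of the resulting equilibria as $\epsilon\to0$ is an equilibrium of the original market. ∎

### 3.1 Understanding Non-Existence above the Threshold

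Above the threshold, a firm can be made indifferent between a low and a high markup. A rival that shares a small segment with it then breaks the tie against whichever markup the firm chooses.

**Proof of Theorem 1(b).** Let $R=s/(1-s)$ and $\Omega=Re^{1+R}>14e^{5/2}$. A single-product monopolist earns
$$g_W(m)=\frac{mWe^{-m}}{1+We^{-m}}$$
from a type with weight $W$. This function is strictly increasing up to the solution of $m=1+We^{-m}$ and strictly decreasing afterward. Its maximizer is strictly increasing in $W$ and equals $1+R>4$ when $W=\Omega$.

Let $q_W$ be the purchase probability of such a type at $m=5/2$. Since $q_\Omega>14/15$, we can choose $w>0$ so small that
$$5\,(q_\Omega-\tfrac35)(\tfrac35-q_w)>1.\tag{9}$$
Then $q_w<3/5$, so the maximizer of $g_w$ is below $5/2$.

I claim that $g_\Omega+\lambda g_w$ has more than one maximizer for some $\lambda>0$. Otherwise, the maximizer would move continuously from that of $g_\Omega$ toward that of $g_w$ as $\lambda$ goes from $0$ to $\infty$. For some $\lambda$ it would equal $5/2$. Stationarity at $5/2$ requires the mean of $S$ among buyers to be $3/5$, so its variance among buyers is $(q_\Omega-\frac35)(\frac35-q_w)$. By (4) and (9), the second derivative is then positive, a contradiction.

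Fix such a $\lambda$. By analyticity, there are finitely many maximizers $a_1<\dots<a_r$. They lie between the maximizers of $g_w$ and $g_\Omega$, so $a_1>1$ and $g_w(a_i)<g_w(a_1)$ for $i\ge2$. Choose $w'>0$ with $a_1(1-2w')>1$, and consider the following duopoly, with masses to be normalized to sum to one.

| Type | Mass | $W_1$ | $W_2$ |
|---|---|---|---|
| Loyal | $1$ | $\Omega$ | $\epsilon^2$ |
| Casual | $\lambda+\epsilon t$ | $w$ | $\epsilon^2$ |
| Shared | $\epsilon$ | $w'$ | $1$ |

The constant $t$ is chosen below. All weights are at most $\Omega$, so the share bound in $C(s)$ holds at every rival price. As in part (a), $P_f\le R$, so all equilibrium markups lie in $[1,1+R]$.

Consider the shared type alone. Firm 2's best response $\beta(m_1)$ maximizes $g_W$ with $W=1/(1+w'e^{-m_1})$, so $\beta$ is strictly increasing. Firm 1's profit $\phi(m_1,m_2)=m_1S_1$ satisfies
$$\frac{\partial^2\phi}{\partial m_1\partial m_2}=S_1S_2\big(1-m_1(1-2S_1)\big)<0\qquad\text{for }m_1\ge a_1,$$
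because $S_1\le w'$. Hence, for $i\ge2$,
$$\Delta_i(t,m_2):=t\,[g_w(a_i)-g_w(a_1)]+\phi(a_i,m_2)-\phi(a_1,m_2)$$
is strictly decreasing in both arguments. Choose $t_0$ with $\max_i\Delta_i(t_0,\beta(a_1))=0$. Then $\Delta_i(t_0,\beta(a_i))<0$ for all $i\ge2$. For $t$ slightly below $t_0$,
$$\max_{i\ge2}\Delta_i(t,\beta(a_1))>0\qquad\text{and}\qquad\Delta_i(t,\beta(a_i))<0\ \text{ for all }i\ge2.\tag{10}$$

Suppose that equilibria exist along a sequence $\epsilon\to0$. Uniformly on $[1,1+R]^2$, firm 1's profit is
$$g_\Omega+\lambda g_w+\epsilon(tg_w+\phi)+O(\epsilon^2),$$
and firm 2's profit is $\epsilon$ times its profit from the shared type, plus $O(\epsilon^2)$. A subsequence of the equilibria therefore converges to $(a_i,\beta(a_i))$ for some $i$.

A deviation by firm 1 to any $a_k$ weakly raises $g_\Omega+\lambda g_w$. So in the limit, $a_i$ must maximize $tg_w+\phi(\cdot,\beta(a_i))$ over $\{a_1,\dots,a_r\}$. The first inequality in (10) rules out $i=1$, and the second rules out $i\ge2$. Thus there is no equilibrium for small $\epsilon$. ∎

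## 4. Log-Concave Tastes: Existence and Uniqueness

Condition $C(s)$ typically fails when tastes have unbounded support. In this section, assume instead that $\theta$ has a log-concave density, such as a normal density.

Log-concavity alone does not make the first-order conditions sufficient. Consider a monopolist with zero costs and two products worth $4+\theta_1$ and $4+\theta_2$, where $\theta$ is uniform on the unit square. Without logit shocks, a common price $4+t$ with $t\in[0,1]$ earns $(4+t)(1-t^2)\le4+\frac1{16}$, while the prices $(4,\frac{13}3)$ earn $4+\frac2{27}$. When the shocks are small, the best common price is therefore not optimal, although it is stationary by symmetry.

The noise needed to exclude such examples can be measured in the aggregate. Fix a firm $f$ and its rivals' prices, and let $D_j[t]$ be the demand for $j\in f$ when all of the firm's markups equal $t$. For $b>1$, say that the firm satisfies **condition $N(b)$** if
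$$D_j[b]<e^{-(1-1/b)}D_j[1]\qquad\text{for every }j\in f.$$
Since $e^{-2/3}>1/2$, condition $N(3)$ holds if raising the firm's markups from $1$ to $3$ at least halves the sales of each of its products. For comparison, a firm that is negligible for every type would keep a fraction $e^{-2}\approx0.14$ of its sales.

**Theorem 2.** *Suppose that $\theta$ has a log-concave density.*

*(a) A firm satisfying $N(3)$ has exactly one stationary point, which is its unique best response. If every firm satisfies $N(3)$ whenever its rivals' markups lie in $[1,3]$, an equilibrium exists.*

*(b) If every firm satisfies $N(3/2)$ whenever its rivals' markups are at least $1$, there is exactly one equilibrium.*

Part (a) gives a practical test. To certify that a computed solution of the first-order conditions is an equilibrium, it suffices to verify $N(3)$ against the rivals' prices in that solution. This takes two demand evaluations per firm.

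As in Caplin and Nalebuff (1991), the starting point is Prékopa's (1973) theorem that marginals of log-concave functions are log-concave. Since $\log S_j$ is jointly concave in $(\theta,m)$, each $D_j$ is log-concave in $m$. By (1),
$$(\log D_j)^{\cdot}=\mathbb E_j\bar z-z_j,\qquad(\log D_j)^{\cdot\cdot}=2\,\mathrm{Var}_j(\bar z)+(\mathbb E_j\bar z)^2-\mathbb E_j\sum_kS_kz_k^2\le0.\tag{11}$$
This has three consequences.

First, $\log D_j[t]$ is concave with slope $-(1-\mathbb E_j\sigma_f)$. The number $\mathbb E_j\sigma_f$ is the probability that a buyer of $j$ would stay with the firm if her logit shocks were redrawn. So $N(3)$ holds if these probabilities are below $2/3$ at markup $1$, and $N(3/2)$ holds if they are below $1/3$.

Second, let $z$ equal $m$ on $f$ and zero elsewhere, and let $M=\max_{j\in f}m_j$. At a stationary point, (11) gives
$$\mathrm{Var}_j(P_f)\le\tfrac12y_j(M-y_j)\le M^2/8.\tag{12}$$

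Third, the tangent inequality for $\log D_j$ in the opposite direction gives, at any $m$,
$$1+G_j(m)\ge\log D_j(0,m_{-f})-\log D_j(m).$$
Each $D_j$ is increasing in the other products' markups. So if $m\in[0,B]^n$ and $m_j=B$, the right side is at least $\log D_j(0)-\log D_j(B\mathbf 1)$, which tends to infinity with $B$. Hence $G$ points outward on all large boxes. With the rivals' prices held fixed, the same argument shows that $-\nabla\pi_f$ does too.

The next two lemmas locate the stationary points and show that they are local maxima.

**Lemma 2 (Markup bound).** *At a stationary point of $f$, let product $j$ have the firm's highest markup $M$. Then $D_j[M]\ge e^{-(1-1/M)}D_j[1]$. Consequently, $N(b)$ implies $M<b$.*

**Proof.** Let $h=1-\mathbb E_j\sigma$, and let $n_k=M-m_k\in[0,M-1)$ for $k\in f$. Stationarity gives
$$1=M-\mathbb E_jP=Mh+\sum_{k\in f}n_k\mathbb E_jS_k.$$
The tangent inequality in the direction $z_k=1-m_k$, $k\in f$, gives
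$$\log D_j[1]-\log D_j(m)\le(1-h)-\mathbb E_jP-(1-M)=1-h.$$
Raising all of the firm's markups to $M$ multiplies $S_j$ by $1/(1-X)\ge e^X$, where $X=\sum_{k\in f}S_k(1-e^{-n_k})$. Since $1-e^{-n_k}\ge n_k/(1+n_k)\ge n_k/M$, Jensen's inequality gives
$$\log D_j[M]-\log D_j(m)\ge\mathbb E_jX\ge\frac{1-Mh}M=\frac1M-h.$$
Subtracting proves the first claim.

That claim says that the average slope of $\log D_j[t]$ on $[1,M]$ is at least $-1/M$. Under $N(b)$, its average slope on $[1,b]$ is below $-1/b$. By concavity, these statements are incompatible when $M\ge b$. ∎

**Lemma 3 (Second-order condition).** *At a stationary point of $f$ with $M<3$, the Hessian of $\pi_f$ is negative definite.*

**Proof.** Take $z$ supported on $f$ with $\sum D_jz_j^2=1$, where sums run over $j\in f$. Define
$$a=\mathbb E[\bar z^2]=\sum D_jz_j\mathbb E_j\bar z,\qquad V=a-\sum D_j(\mathbb E_j\bar z)^2.$$
We have $\sum D_j\mathbb E_j[\bar z^2]\le a$, and Cauchy–Schwarz gives $\sum D_j(\mathbb E_j\bar z)^2\ge a^2$. Thus
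$$\sum D_j\mathrm{Var}_j(\bar z)\le V\le a(1-a).\tag{13}$$

Suppose that $\ddot\pi_f\ge0$. By (4), (12), and Cauchy–Schwarz, $\ddot\pi_f\le-1+2\sqrt{M^2V/8}$. Hence $V\ge2/M^2>2/9$, and then (13) forces $a>1/3$.

On the other hand, log-concavity gives $\ddot D_j\le\dot D_j^2/D_j$, where $\dot D_j=D_j(\mathbb E_j\bar z-z_j)$. Therefore
$$\ddot\pi_f=2\sum z_j\dot D_j+\sum m_j\ddot D_j\le-2(1-a)+3(1-a-V)=1-a-3V<0,$$
a contradiction. ∎

**Proof of Theorem 2.** (a) By Lemmas 1–3, a firm satisfying $N(3)$ has one stationary point. It is the unique best response and lies in $(1,3)^f$. Under the stated hypothesis, best responses define a continuous map of $[1,3]^n$ into itself, and Brouwer's theorem applies.

(b) By Lemma 2, every zero of $G$ has all markups below $3/2$. So $0<y_j<1/2$, and (12) gives $\mathrm{Var}_j(P_f)<1/4$ for $j\in f$. Take any $z$ with $\sum_{j=1}^nD_jz_j^2=1$, and add (3) over all firms.

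The derivation of (13) also applies with sums over all products, and gives $\sum_jD_j\mathrm{Var}_j(\bar z)\le1/4$. The covariance terms in (3) therefore total less than $2\cdot\frac12\cdot\frac12=\frac12$ in absolute value. The last terms in (3) total, in absolute value, at most
$$\frac12\sum_{j,k}\mathbb E[S_jS_k]\frac{z_j^2+z_k^2}2\le\frac12.$$
Hence $\mathrm{diag}(D)(I-K)$ has a positive definite quadratic form, and so $\det(I-K)>0$. By Lemma 1(a), $G$ has exactly one zero. By Lemmas 1–3, each firm is playing a best response there. Every equilibrium is a zero of $G$, which completes the proof. ∎

Merger analysis calls for a condition that does not depend on who owns what. Two price vectors are enough.

**Corollary 1.** *Suppose that $\theta$ has a log-concave density. If raising all markups in the market from $1$ to $3$ at least halves the sales of every product, then under every ownership structure an equilibrium exists, and the equilibria are exactly the solutions of the first-order conditions. If raising them from $1$ to $3/2$ reduces the sales of every product by at least 30%, there is exactly one equilibrium.*

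**Proof.** Let $b=3$ or $b=3/2$, respectively. The hypothesis implies $D_j(b\mathbf 1)<e^{-(1-1/b)}D_j(\mathbf 1)$ for all $j$. When the rivals' markups lie in $[1,t]$, we have $D_j[t]\le D_j(t\mathbf 1)$ and $D_j[1]\ge D_j(\mathbf 1)$. So every firm satisfies $N(b)$ against markups in $[1,b]$.

At a zero of $G$, let $j$ have the highest markup $M$ in the market. Lemma 2 gives $D_j(M\mathbf 1)\ge e^{-(1-1/M)}D_j(\mathbf 1)$, and concavity of $\log D_j(t\mathbf 1)$ forces $M<b$. All zeros of $G$ thus lie in $(1,b)^n$, and the proof of Theorem 2 applies. ∎

## 5. Generalizations and Extensions: Concentrated Markets

The conditions above exclude firms with very large market shares. With normal tastes, such firms can be accommodated by comparing the noise directly with the random coefficients.

After an affine change of variables, take $\theta\sim N(0,I)$. Define
$$\rho_f=\max\big\{|(x_j-x_k)\cdot(x_l-x_{l'})|:\ j,k\in f,\ \ l,l'\in\{0,\dots,n\}\big\}.$$
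This is the largest absolute covariance between a taste difference within the firm and any taste difference in the market.

**Theorem 3.** *Suppose that $\theta\sim N(0,I)$. Mean utilities, costs, the number of products, and the dimension of $\theta$ are arbitrary.*

*(a) If $\rho_f\le1/16$, then at any rival prices firm $f$ has exactly one stationary point, which is its unique best response. If this holds for every firm, an equilibrium exists.*

*(b) If $\|x_l-x_{l'}\|\le1/4$ for all $l,l'\in\{0,\dots,n\}$, then under every ownership structure there is exactly one equilibrium.*

The Appendix proves this by showing that the buyers of a firm's different products behave similarly, which makes the matrix in (2) diagonally dominant within each firm.

The case $\rho_f=0$ already contains both classical settings: single-product firms with any normal tastes, and multiproduct firms with plain logit demand. Independent firm-level taste shocks of any variance leave $\rho_f$ unchanged. In the original units, part (b) says that the equilibrium exists and is unique once $\tau$ is at least four times the largest standard deviation of a taste difference.

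## 6. Generalizations and Extensions: Heterogeneous Price Sensitivity

Now let utility be $\delta_j+x_j\cdot\theta-\alpha p_j+\varepsilon_j$, where $\alpha>0$ is random. Assume that $(\alpha,\theta)$ has a density of the form
$$\alpha^{\kappa-1}\psi(\alpha,\theta),\qquad\text{with }\psi\text{ log-concave and }\kappa>1.\tag{14}$$
One example is a gamma-distributed $\alpha$ with shape $\kappa$, independent of a log-concave $\theta$. Another is a jointly normal $(\alpha,\theta)$ truncated to $\alpha\ge\underline\alpha>0$. There one can take $\kappa=1+\underline\alpha^2/\nu$, where $\nu$ is the variance of $\alpha$ before truncation.

Demand need no longer be log-concave in prices. It does have a stronger form of the property used in Lemma 2 of Ostrovsky and Skrzypacz (2026) and in Caplin and Nalebuff (1991), namely convexity of its reciprocal. The next lemma is an application of a convexity theorem of Ball (1988). I include a derivation by a standard route.

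**Lemma 4 (Convexity of $D_j^{-1/\kappa}$).** *Under (14), $D_j^{-1/\kappa}$ is convex in the price vector.*

**Proof.** Let $S_j(\theta,q)$ be the logit choice probability when $q=\alpha p$. By Prékopa's theorem, $\psi_j(\alpha,q)=\int\psi(\alpha,\theta)S_j(\theta,q)\,d\theta$ is log-concave, so $\psi_j^{-1/(\kappa+1)}$ is convex. Taking its perspective shows that
$$\Phi(t,p)=t\,\psi_j(1/t,p/t)^{-1/(\kappa+1)}$$
is jointly convex for $t>0$. Substituting $\alpha=1/t$,
$$D_j(p)=\int_0^\infty\alpha^{\kappa-1}\psi_j(\alpha,\alpha p)\,d\alpha=\int_0^\infty\Phi(t,p)^{-(\kappa+1)}\,dt.$$
The theorem of Borell (1975) and Brascamp and Lieb (1976) states that if $\Phi$ is convex with values in $(0,\infty]$, $t$ is one-dimensional, and $\beta>1$, then $(\int\Phi^{-\beta}dt)^{-1/(\beta-1)}$ is convex in $p$. Take $\beta=\kappa+1$. ∎

Let $m^{(j)}$ be obtained from $m$ by setting to zero the markups on all other products of the firm that owns $j$. The ratio $D_j(m)/D_j(m^{(j)})$ measures how much those products can cannibalize $j$.

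**Theorem 4.** *Assume (14), and suppose that for all $j$ and all $m\ge0$,*
$$\frac{D_j(m)}{D_j(m^{(j)})}<\Big(1+\frac{\kappa-1}{2\kappa(\kappa+1)}\Big)^{\kappa}.$$
*Then an equilibrium exists, and the equilibria are exactly the solutions of the first-order conditions.*

The bound is about $1.34$ for $\kappa=4$ and tends to $\sqrt e\approx1.65$ as $\kappa\to\infty$. For single-product firms the ratio is $1$, so the condition holds automatically.

**Proof.** Fix $f$, and let $L=-(\partial D_j/\partial m_k)_{j,k\in f}$. Its off-diagonal entries are $-\mathbb E[\alpha S_jS_k]$, and its row sums are $\mathbb E[\alpha S_j(1-\sigma)]>0$. So $L$ is symmetric and positive definite, and $\partial\pi_f/\partial m_j=D_j-(Lm_f)_j$. For $z$ supported on $f$, Lemma 4 gives
$$\Big(\frac{D_j(m)}{D_j(m+z)}\Big)^{1/\kappa}\ge1+\frac{(Lz)_j}{\kappa D_j},\qquad\ddot D_j\le\frac{\kappa+1}\kappa\,\frac{(Lz)_j^2}{D_j}.\tag{15}$$

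If $m_j=0$, then $\partial\pi_f/\partial m_j>0$. If $m\in[0,B]^n$ and $m_j=B$, take $z=-m_f$ in (15). The ratio of demands is at most $D_j(B\mathbf 1)/D_j(0)$, which tends to zero. Since $\kappa>1$, it follows that $(Lm_f)_j>D_j$ for large $B$. Thus the map with components $-\partial\pi_f/\partial m_j$ points outward on all large boxes, and the first-order conditions have a solution.

At a stationary point of $f$, let
$$u_j=\frac1{D_j}\sum_{k\in f\setminus\{j\}}|L_{jk}|m_k,$$
so that $L_{jj}m_j/D_j=1+u_j$. Taking $m+z=m^{(j)}$ in (15) and using the hypothesis gives $u_j<\frac{\kappa-1}{2(\kappa+1)}$.

Let $Q=\mathrm{diag}(m_j/D_j)$. The matrix $L^{1/2}QL^{1/2}$ is similar to $QL$, and hence to the matrix with entries $L_{jk}m_k/D_j$. The absolute row sums of the latter are $1+2u_j<2\kappa/(\kappa+1)$. Therefore $z^\top LQLz<\frac{2\kappa}{\kappa+1}z^\top Lz$ for $z\ne0$. By (15),
$$\ddot\pi_f\le-2z^\top Lz+\frac{\kappa+1}\kappa z^\top LQLz<0.$$
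Lemma 1(b) completes the proof. ∎

## 7. Conclusion

The randomness that restores pure-strategy equilibrium in first-price position auctions does the same for multiproduct price competition under mixed logit demand. For unrestricted tastes, the share condition that guarantees existence is now known exactly, and it is the same for multiproduct firms as for single-product firms. For log-concave tastes, existence and uniqueness follow from conditions on aggregate demand, and a computed solution can be certified with two demand evaluations per firm.

The best constants in Theorems 2–4 remain unknown. The results also do not cover income effects of the form $\log(\text{income}-p)$, used by Berry, Levinsohn, and Pakes (1995), or untruncated lognormal price coefficients.

## References

Aksoy-Pierson, M., G. Allon, and A. Federgruen (2013). Price competition under mixed multinomial logit demand functions. *Management Science* 59, 1817–1835.

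Ball, K. (1988). Logarithmically concave functions and sections of convex sets in $\mathbb R^n$. *Studia Mathematica* 88, 69–84.

Berry, S., J. Levinsohn, and A. Pakes (1995). Automobile prices in market equilibrium. *Econometrica* 63, 841–890.

Borell, C. (1975). Convex set functions in $d$-space. *Periodica Mathematica Hungarica* 6, 111–136.

Brascamp, H. J. and E. H. Lieb (1976). On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. *Journal of Functional Analysis* 22, 366–389.

Caplin, A. and B. Nalebuff (1991). Aggregation and imperfect competition: On the existence of equilibrium. *Econometrica* 59, 25–59.

Gallego, G. and R. Wang (2014). Multiproduct price optimization and competition under the nested logit model with product-differentiated price sensitivities. *Operations Research* 62, 450–461.

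Hanson, W. and K. Martin (1996). Optimizing multinomial logit profit functions. *Management Science* 42, 992–1003.

Konovalov, A. and Z. Sándor (2010). On price equilibrium with multi-product firms. *Economic Theory* 44, 271–292.

Morrow, W. R. and S. J. Skerlos (2010). On the existence of Bertrand-Nash equilibrium prices under logit demand. arXiv:1012.5832.

Morrow, W. R. and S. J. Skerlos (2011). Fixed-point approaches to computing Bertrand-Nash equilibrium prices under mixed-logit demand. *Operations Research* 59, 328–345.

Nevo, A. (2000). Mergers with differentiated products: The case of the ready-to-eat cereal industry. *RAND Journal of Economics* 31, 395–421.

Nocke, V. and N. Schutz (2018). Multiproduct-firm oligopoly: An aggregative games approach. *Econometrica* 86, 523–557.

Ostrovsky, M. and A. Skrzypacz (2026). Pure-strategy equilibrium in the generalized first-price auction. arXiv:2608.00334.

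Petrin, A. (2002). Quantifying the benefits of new products: The case of the minivan. *Journal of Political Economy* 110, 705–729.

Prékopa, A. (1973). On logarithmic concave measures and functions. *Acta Scientiarum Mathematicarum* 34, 335–343.

## Appendix

Write $\mathbb E_{jk}[X]=\mathbb E[S_jS_kX]/\mathbb E[S_jS_k]$, and let $S_0$ be the probability of choosing the outside good. Call $Y$ a *share combination* if it is a linear combination of $S_0,\dots,S_n$ with nonnegative constant coefficients.

**Lemma 5.** *Let $\theta\sim N(0,I)$, let $i,j,k\in f$, and let $Y$ be a share combination. Then*
$$\mathbb E_kY\le e^{2\rho_f}\mathbb E_jY\qquad\text{and}\qquad\mathbb E_{ik}Y\le e^{3\rho_f}\mathbb E_{ij}Y.$$

**Proof.** It suffices to take $Y=S_l$. Let $w=x_k-x_j$. Then $S_k$ is a constant multiple of $e^{w\cdot\theta}S_j$. Completing the square in the normal density shows that $\mathbb E[S_kF]$ is a constant multiple of $\mathbb E[(S_jF)(\theta+w)]$, with the same constant for all bounded $F$. Moreover,
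$$S_l(\theta+w)=\frac{S_l(\theta)e^{x_l\cdot w}}{T(\theta)},\qquad T:=\sum_{l'=0}^nS_{l'}e^{x_{l'}\cdot w}.$$
The numbers $e^{x_l\cdot w}$, and hence all values of $T$, lie in an interval whose endpoints have ratio at most $e^{\rho_f}$. So for $r\in\{0,1\}$,
$$\frac{\mathbb E[S_kS_i^rS_l]}{\mathbb E[S_kS_i^r]}=\frac{\mathbb E[S_jS_i^rS_l\,e^{x_l\cdot w}\,T^{-r-2}]}{\mathbb E[S_jS_i^r\,T^{-r-1}]}\le e^{(r+2)\rho_f}\,\frac{\mathbb E[S_jS_i^rS_l]}{\mathbb E[S_jS_i^r]}.\qquad∎$$

**Proof of Theorem 3(a).** Fix a stationary point of $f$. Let $M$ be the firm's highest markup, $n_j=M-m_j$, and $h_j=1-\mathbb E_j\sigma$. Define the share combination
$$Y=M-P=M(1-\sigma)+U,\qquad U=\sum_{k\in f}n_kS_k.$$
Stationarity says that $\mathbb E_jY=1+n_j$ for all $j\in f$. In particular, $Mh_j\le1+n_j$. Comparing $j$ with a product whose markup is $M$, Lemma 5 gives
$$0\le n_j\le\eta:=e^{1/8}-1<0.134.$$
For $j,k\in f$, equation (2) becomes
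$$K_{jk}=\omega_{jk}\,\mathbb E_jS_k,\qquad\omega_{jk}=2+n_j+n_k-2\,\mathbb E_{jk}Y.$$
I claim that $\sum_{k\in f}|K_{jk}|<1$ for every $j\in f$. There are two cases.

*Case 1: $\omega_{jk}\ge0$ for all $k\in f$.* Raise all of the firm's markups at unit speed. The $n_k$ stay fixed, and
$$G_j=Mh_j+\mathbb E_jU-1-n_j.$$
By log-concavity of $D_j$, $h_j$ is nondecreasing, so $(Mh_j)^{\cdot}\ge h_j$. By (1) and $0\le U\le\eta$,
$$(\mathbb E_jU)^{\cdot}=-\mathbb E_j[(1-\sigma)U]-\mathrm{Cov}_j(U,1-\sigma)\ge-2\,\mathbb E_j[(1-\sigma)U]\ge-2\eta h_j.$$
Hence $1-\sum_{k\in f}K_{jk}=\dot G_j\ge(1-2\eta)h_j>0$, which proves the claim in this case.

*Case 2: $\omega_{jk}<0$ for some $k\in f$.* For that $k$, $\mathbb E_{jk}Y>1$. By Lemma 5, for every $l\in f$,
$$\omega_{jl}\le2+2\eta-2e^{-3/16}<1.$$
For a lower bound, use $\mathbb E_j[\sigma(1-\sigma)]\le h_j\mathbb E_j\sigma$ to get
$$\sum_{l\in f}\mathbb E_j[S_l]\,\mathbb E_{jl}Y=\mathbb E_j[\sigma Y]\le(Mh_j+\eta)\,\mathbb E_j\sigma\le(1+n_j+\eta)\,\mathbb E_j\sigma.$$
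So $\mathbb E_{jl}Y\le1+n_j+\eta$ for some $l\in f$. By Lemma 5, for every $l\in f$,
$$\omega_{jl}\ge2+n_j-2e^{3/16}(1+n_j+\eta)\ge2+\eta-2e^{3/16}(1+2\eta)>-0.93.$$
Thus $\sum_{l\in f}|K_{jl}|\le\mathbb E_j\sigma<1$, as claimed.

Let $K_f$ be the $f\times f$ block of $K$. By the claim, all eigenvalues of $I-K_f$ have positive real part. The Hessian is $H=-\mathrm{diag}(D)(I-K_f)$, and $I-K_f$ is similar to the symmetric matrix $-\mathrm{diag}(D)^{-1/2}H\,\mathrm{diag}(D)^{-1/2}$. So $H$ is negative definite.

The boundary conditions of Lemma 1 were verified in Section 4. Part (b) of that lemma gives the statement about best responses. Part (a) gives a zero of $G$, which is an equilibrium when every firm has $\rho_f\le1/16$. ∎

**Proof of Theorem 3(b).** The hypothesis implies $\rho_f\le1/16$ for all $f$, so the equilibria are exactly the zeros of $G$. By Lemma 1(a), it suffices to show that $K$ has spectral radius below one at each zero.

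The variance inequality of Brascamp and Lieb (1976) implies that $\mathrm{Var}(F)\le\mathbb E\|\nabla F\|^2$ under any density proportional to a smooth log-concave function times the standard normal density. It therefore applies to $\mathbb E$ and to each $\mathbb E_j$. Since $\nabla_\theta S_l=S_l(x_l-\sum_iS_ix_i)$, every share combination $F$ satisfies $\|\nabla F\|\le F/4$. Hence $\mathrm{Var}(F)\le(\mathbb EF)^2/15$. Under each of these measures, any two share combinations thus satisfy
$$|\mathrm{Cov}(F,F')|\le\tfrac1{15}\,\mathbb EF\,\mathbb EF'.$$
In particular,
$$|\mathbb E_{jk}F-\mathbb E_jF|\le\tfrac1{15}\mathbb E_jF,\qquad\mathbb E_j\sigma_f\le\tfrac{16}{15}C_f,$$
where $C_f=\mathbb E\sigma_f$ is the firm's market share.

Fix a zero of $G$ and $j\in f$, and keep the notation of part (a). For $k\in f$,
$$|\omega_{jk}|=\big|(\mathbb E_jY-\mathbb E_{jk}Y)+(\mathbb E_kY-\mathbb E_{jk}Y)\big|\le\tfrac2{15}(1+\eta),$$
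so $\sum_{k\in f}|K_{jk}|\le0.17\,C_f$. For $k\notin f$,
$$|K_{jk}|=|2\,\mathbb E_{jk}P-y_j|\,\mathbb E_jS_k\le\tfrac{17}{15}y_j\,\mathbb E_jS_k.$$
Since $\sum_{k\notin f}\mathbb E_jS_k\le h_j$ and $y_jh_j\le Mh_j\mathbb E_j\sigma\le(1+\eta)\mathbb E_j\sigma$, we obtain $\sum_{k\notin f}|K_{jk}|\le1.4\,C_f$.

Give each product $k$ the weight $w_k=\sqrt{C_g}$, where $g$ is its owner. Every rival $g$ of $f$ has $C_g\le1-C_f$, so
$$\sum_k|K_{jk}|w_k\le\Big(0.17\,C_f+1.4\sqrt{C_f(1-C_f)}\Big)w_j\le0.87\,w_j.$$
The spectral radius of $K$ is therefore at most $0.87$, and $\det(I-K)>0$. ∎
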